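\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}

\begin{document}

\title[Desingularizing by moving a plane curve]{Desingularizing $b^m$-symplectic structures by moving a plane curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $b^m$-symplectic form is a symplectic form with a pole of order $m$ along a hypersurface $Z$. Guillemin, Miranda and Weitsman showed that on a compact manifold a change near $Z$ turns it into a symplectic form if $m$ is even, and into a folded symplectic form if $m$ is odd. We give a short, self-contained proof which obtains both cases from one formula and uses no Moser or Darboux theorem. For $m$ even, the dual bivector fields converge to the given Poisson structure in the $C^\infty$-topology, where the original statement has $C^{m-1}$. For $m$ odd, the fold is exactly $Z$.
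\end{abstract}

\maketitle

\section{Introduction}

A $b^m$-symplectic structure on a manifold $M$ is a closed two-form $\omega$ which has a pole of type $dx/x^m$ along a hypersurface $Z=\{x=0\}$, and which is nondegenerate when $dx/x^m$ is counted as a nonzero covector. Its inverse is a smooth Poisson structure that drops rank on $Z$. The case $m=1$ goes back to Nest and Tsygan \cite{NT} and was developed in \cite{GMP}, among other places. Poles of higher order were introduced by Scott \cite{Scott}.

In \cite{GMW}, Guillemin, Miranda and Weitsman showed how to remove the pole. Their procedure has since been applied to moment maps \cite{GMW2}, to the Arnold conjecture \cite{BMO} and to symplectic groupoids \cite{GM}. The purpose of this note is to give an elementary proof of their main theorem, in the following stronger form (Theorems \ref{thm:even} and \ref{thm:odd}).

\begin{theorem*}
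Suppose that $M$ is compact and that $\omega$ is a $b^m$-symplectic form on $M$ with critical hypersurface $Z$. For all small $\eps>0$ there are smooth two-forms $\omega_\eps$ on $M$, equal to $\omega$ on $\{|x|\ge\eps\}$, with the following properties.
\begin{itemize}
\item For $m$ even, $\omega_\eps$ is symplectic, and $\omega_\eps^{-1}\to\omega^{-1}$ in the $C^\infty$-topology as $\eps\to0$. In particular the convergence holds in $C^{m-1}$.
\item For $m$ odd, $\omega_\eps$ is folded symplectic, with folding hypersurface $Z$.
\end{itemize}
\end{theorem*}

The idea is to treat $x$ and $x^m$ as independent variables. Near $Z$, the form $\omega$ is the pullback along the curve $(y,s)=(x,x^m)$ of an expression
\[
\frac{dy}{s}\wedge(p_y+s\,q_y)+b_y ,
\]
where $p_y,q_y,b_y$ are forms on $Z$. The pullback along any other curve near the origin of the $(y,s)$-plane is again closed, and its top power is governed by the single one-form $dy/s$. For $m$ even we lift the curve off the axis $s=0$. For $m$ odd the curve has to cross that axis, and we slow $y$ down at the crossing until $dy/s$ has a simple zero.

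The proof in \cite{GMW} starts from Scott's Laurent decomposition and estimates the top power of a rescaled form. It then checks convergence in the charts of a $b^m$-Darboux theorem, which is derived from a $b^m$-Moser theorem. The later accounts known to us \cite{GMW2,BMO,MP} quote or follow this argument, with $C^{m-1}$-convergence. One could also start from the semilocal normal form of \cite{GMW2} (see \cite[Section 2.2]{BMO}), but that normal form has to be proved first. The proof below works in an arbitrary collar. It uses Taylor's formula, the compactness of $Z$ and the rule for inverting a product of matrices.

Several ingredients are not new. Replacing $dx/x^m$ by a smooth one-form is the basic idea of \cite{GMW}. Parts (a) and (b) of Proposition \ref{prop:collar} are Scott's Laurent decomposition, which we reprove; for $m=1$ compare \cite{GMP,MO}. The matrix identity in Section \ref{sec:even} is the usual factorization of the Poisson structure of a symplectic Lie algebroid through its anchor (see for instance \cite[Theorem A]{GM}), applied to a varying anchor. For $m=1$, the existence of a folded form with fold $Z$ is also proved in \cite[Theorem 6.4]{CK}. Our contribution is the formula of Proposition \ref{prop:curve} and its use in both parities.

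\section{Preliminaries}

Throughout, $M$ is a compact manifold of dimension $2n$ without boundary, $m\ge1$, and $Z=x^{-1}(0)$, where $x\in C^\infty(M)$ has $0$ as a regular value. The $b^m$-cotangent bundle is the vector bundle whose sections are generated by $dx/x^m$ and the smooth one-forms.

\begin{definition}
A \textbf{$b^m$-symplectic form} is a nondegenerate section $\omega$ of the second exterior power of this bundle which is closed on $M\setminus Z$. The \textbf{Poisson structure} $\omega^{-1}$ is the continuous extension to $M$ of the inverse of $\omega|_{M\setminus Z}$.
\end{definition}

\begin{definition}[\cite{CGW}]
A smooth closed two-form $\sigma$ is \textbf{folded symplectic} if $\sigma^n$ is transverse to the zero section, and the pullback of $\sigma^{n-1}$ to the \textbf{folding hypersurface} $\{\sigma^n=0\}$ has no zeros.
\end{definition}

\subsection{Expansion in a collar}

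Choose a vector field $v$ with $dx(v)=1$ near $Z$. For some $r\in(0,1)$ its flow identifies $\{|x|<r\}$ with $(-r,r)\times Z$, with $x$ as first coordinate. We regard a smooth family $A_x$ of forms on $Z$ as a form on this collar. A dot denotes the derivative in the parameter, and $d_Z$ is the differential of $Z$. For families of one-forms $A$ and two-forms $B$ we have
\begin{align}
d(dx\wedge A+B)&=dx\wedge(\dot B-d_ZA)+d_ZB,\label{eq:d}\\
(dx\wedge A+B)^n&=n\,dx\wedge A\wedge B^{n-1},\label{eq:top}
\end{align}
the second because $B^n=0$ on the $(2n-1)$-manifold $Z$.

From now on $\omega$ is a $b^m$-symplectic form.

\begin{proposition}\label{prop:collar}
There are smooth families of one-forms $p_x,q_x$ and two-forms $b_x$ on $Z$, and a number $\delta\in(0,r)$, such that:
\begin{enumerate}
\item[(a)] $\displaystyle\omega=\frac{dx}{x^m}\wedge(p_x+x^mq_x)+b_x$ on the collar;
\item[(b)] $d_Zp=0$, $d_Zq=\dot b$ and $d_Zb=0$;
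\item[(c)] $(p_y+s\,q_y)\wedge b_y^{n-1}$ is a volume form on $Z$ for every $(y,s)$ in the square $Q=[-\delta,\delta]^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition $\omega=x^{-m}dx\wedge a_x+b_x$ for smooth families $a,b$. Taylor's formula gives $a_x=p_x+x^mq_x$, with $p$ polynomial in $x$ of degree less than $m$ and $q$ smooth. This is (a).

By \eqref{eq:d} and continuity at $x=0$, the equation $d\omega=0$ says that
\[
d_Zb=0,\qquad d_Zp=x^m(\dot b-d_Zq).
\]
A polynomial of degree less than $m$ which is $O(x^m)$ at $0$ vanishes identically, so (b) follows.

Nondegeneracy of $\omega$ along $Z$ says that $p_0\wedge b_0^{n-1}$ has no zeros. This is (c) at $(y,s)=(0,0)$. Since $Z$ is compact, it persists on a small square.
\end{proof}

\subsection{The two-form of a plane curve}

\begin{proposition}\label{prop:curve}
Let $0<\eps<\delta$, and let $(\varphi,w):[-\delta,\delta]\to Q$ be a smooth curve equal to $(x,x^m)$ for $|x|\ge\eps$. Suppose that $\varphi'=hw$ for a smooth function $h$. Then
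\begin{equation}\label{eq:curve}
\omega_{\varphi,w}=h(x)\,dx\wedge\bigl(p_{\varphi(x)}+w(x)\,q_{\varphi(x)}\bigr)+b_{\varphi(x)}
\end{equation}
extends to a smooth closed form on $M$, equal to $\omega$ on $\{|x|\ge\eps\}$. On $\{|x|\le\delta\}$, its $n$-th power is $h$ times a volume form.
\end{proposition}

\begin{proof}
For $\eps\le|x|\le\delta$ we have $h=x^{-m}$, so \eqref{eq:curve} equals $\omega$ by (a), and we extend it by $\omega$. Write \eqref{eq:curve} as $dx\wedge A+B$, with $A=h\,p_\varphi+\varphi'q_\varphi$ and $B=b_\varphi$. By (b),
\[
d_ZA=\varphi'\,(\dot b)_\varphi=\dot B,\qquad d_ZB=0,
\]
so the form is closed by \eqref{eq:d}. By \eqref{eq:top}, its $n$-th power is $h$ times $n\,dx\wedge(p_\varphi+w\,q_\varphi)\wedge b_\varphi^{n-1}$, which has no zeros by (c).
\end{proof}

It remains to choose the curve. Fix a smooth function $\chi:\mathbb R\to[0,1]$ which equals $1$ near $0$, vanishes for $|t|\ge1$, and satisfies $t\chi'(t)\le0$. For $0<\eps\le\delta/2$ put $\chi_\eps(x)=\chi(x/\eps)$.

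\section{Desingularizing poles of even order}\label{sec:even}

Let $m$ be even, and take
\[
\varphi=x,\qquad w=w_\eps=x^m+e^{-1/\eps}\chi_\eps,\qquad h=1/w_\eps .
\]
The function $w_\eps$ is positive. It is at most $2\eps$ for $|x|\le\eps$, and equals $x^m$ elsewhere, so the curve lies in $Q$. Let $\omega_\eps$ be the form given by Proposition \ref{prop:curve}.

\begin{theorem}\label{thm:even}
The form $\omega_\eps$ is symplectic and equals $\omega$ on $\{|x|\ge\eps\}$. As $\eps\to0$, the bivector fields $\omega_\eps^{-1}$ converge to $\omega^{-1}$ in the $C^\infty$-topology.
\end{theorem}

\begin{proof}
Since $h$ has no zeros, the first sentence follows from Proposition \ref{prop:curve}.

Convergence need only be checked on $\{|x|\le\delta\}$. Take any local coordinates $z$ on $Z$, and let $\Omega(x,z,s)$ be the matrix of $dx\wedge(p_x+s\,q_x)+b_x$ in the coordinates $(x,z)$. By (c) and \eqref{eq:top} it is invertible for $(x,s)\in Q$. Put $D_s=\operatorname{diag}(s,1,\dots,1)$. For $s\ne0$, the form
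\[
\frac{dx}{s}\wedge(p_x+s\,q_x)+b_x
\]
has matrix $D_s^{-1}\,\Omega\,D_s^{-1}$, whose inverse is
\[
P(x,z,s)=D_s\,\Omega(x,z,s)^{-1}D_s .
\]
This expression is smooth for all $(x,s)\in Q$, including $s=0$, and does not involve $\eps$. We therefore have
\[
\omega_\eps^{-1}=P\bigl(x,z,w_\eps(x)\bigr),\qquad \omega^{-1}=P(x,z,x^m),
\]
the second holding on $Z$ by continuity. The $j$-th derivative of $w_\eps-x^m$ is $O(\eps^{-j}e^{-1/\eps})$, so $w_\eps\to x^m$ in $C^\infty$. By the chain rule, $\omega_\eps^{-1}\to\omega^{-1}$ with all derivatives, uniformly on compact subsets of the chart. Finitely many such subsets cover $\{|x|\le\delta\}$.
\end{proof}

\begin{remark}
The same proof covers the particular family of \cite[Theorem 3.1]{GMW}. There $dx/x^m$ is replaced by $\eps^{-m}f'(x/\eps)\,dx$, where $f'>0$ and $f'(t)=t^{-m}$ for $|t|\ge1$. This is \eqref{eq:curve} with
\[
\varphi=x,\qquad w=x^m+\eps^m\tau(x/\eps),\qquad \tau(t)=1/f'(t)-t^m .
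\]
As $\tau$ is supported in $[-1,1]$, the curve lies in $Q$ for small $\eps$, and $w\to x^m$ in $C^{m-1}$. Hence the bivector fields converge in $C^{m-1}$. The exponent $m-1$ comes only from tying the height $\eps^m$ of the perturbation to its width $\eps$.
\end{remark}

\section{Desingularizing poles of odd order}

Let $m$ be odd, and take
\[
\varphi=(1-\chi_\eps)\,x+\chi_\eps\,x^{m+2},\qquad w=x^m .
\]
Since $|\varphi|\le|x|\le\delta<1$, the curve lies in $Q$. Near $0$ we have $\varphi=x^{m+2}$, so $h=\varphi'/x^m$ is smooth and equals $(m+2)x$ there. Let $\omega_\eps$ be the form given by Proposition \ref{prop:curve}.

\begin{theorem}\label{thm:odd}
The form $\omega_\eps$ is folded symplectic, with folding hypersurface $Z$, and equals $\omega$ on $\{|x|\ge\eps\}$.
\end{theorem}

\begin{proof}
We have
\[
\varphi'=\bigl[(1-\chi_\eps)+\chi_\eps\,(m+2)x^{m+1}\bigr]-x\chi_\eps'\,(1-x^{m+1}).
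\]
For $x\ne0$ the bracket is a convex combination of two positive numbers, because $m+1$ is even. The remaining term is nonnegative, because $x\chi_\eps'\le0$. So $h$ vanishes only at $0$, where it has a simple zero. By Proposition \ref{prop:curve}, $\omega_\eps$ is closed, equals $\omega$ on $\{|x|\ge\eps\}$, and has a top power which vanishes exactly on $Z$, transversally. Finally, $\varphi(0)=0$, so the pullback of $\omega_\eps$ to $Z$ is $b_0$, and $b_0^{n-1}$ has no zeros by (c).
\end{proof}

\begin{remark}
The reparametrization $\varphi$ is what keeps the fold on $Z$. If one changes only the polar part $x^{-m}dx\wedge p$, as in \cite[Section 5]{GMW}, the top power retains the term $n\,dx\wedge q\wedge b^{n-1}$, which need not vanish on $Z$. For example, $(x^{-1}+1)\,dx\wedge d\theta$ on a thin cylinder becomes $(h+1)\,dx\wedge d\theta$, which is nondegenerate along $Z$ when $h(0)=0$.
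\end{remark}

Theorems \ref{thm:even} and \ref{thm:odd} together prove the theorem of the introduction. As in \cite{GMW}, it follows that a compact $b^m$-symplectic manifold carries a symplectic form if $m$ is even, and a folded symplectic form if $m$ is odd.

\end{document}
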